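\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cK{{\mathcal K}}
\def\cJ{{\mathcal J}}
\def\cZ{{\mathcal Z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Subvarieties of small order in quadrics]{Subvarieties of small order in even-dimensional quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $n$-dimensional subvariety of the smooth quadric $Q_{2n}$ has a bidegree $(m,p)$. For all $n\geq 2$ and $m\geq 1$ we classify those with $p\geq m^2+m+1$, and determine which of them are smooth. For $m=1$ and $m=2$ we treat every $p$.
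\end{abstract}

\maketitle

\section{Introduction}

The smooth quadric $Q_{2n}\subset\PP^{2n+1}$ carries two families of $n$-planes, called horizontal and vertical. An irreducible $n$-fold $Z\subset Q_{2n}$ is homologous to $m$ horizontal and $p$ vertical $n$-planes. The pair $(m,p)$ is its \emph{bidegree}, and $m$ is its \emph{order}. For $n=2$ the quadric is the Grassmannian $G(2,4)$ and $Z$ is a congruence of lines in $\PP^3$. The classification of congruences of orders one and two goes back to Kummer \cite{Kummer}; see \cite{Ran} and \cite{Dolgachev}. Borisov and Viaclovsky \cite{BV} settled the case $n=3$, $m=1$. They found that $Z$ is a linear space, a quadric, a cone over the Veronese surface, or a divisor in a four-dimensional quadric of rank four. We know of no earlier classification for $n\geq 4$, or for $n=3$ and $m\geq2$.

We show that their theorem is one case of a statement which holds in every dimension and for every order. Our main result is that if $m\geq1$ and $p\geq m^2+m+1$, then exactly one of the following holds:
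\begin{itemize}
\item $Z$ is the birational image of a divisor in a one-parameter family of vertical $n$-planes.
\item $p=m^2+m+1$ and $Z$ is a cone over an explicit projection of the $(m+1)$-th Veronese surface.
\end{itemize}
Both cases occur for all $n$ and $m$, so the bound on $p$ which forces the first case is optimal. In this range the only smooth $Z$ are the Veronese surface and divisors in $\PP^1\times\PP^n$ with $n$ odd. For orders one and two we also cover the remaining values of $p$, in all dimensions and with arbitrary singularities.

The method is to cut $Z$ down to a congruence of lines, to analyze the universal bundle on it, and to lift the answer back to $Z$. The use of Bogomolov's theorem in the middle step follows the proofs by Reider \cite{Reider} and Paoletti \cite{Paoletti} of Serrano's theorem \cite{Serrano}, which extends a pencil of degree $m$ from a curve of self-intersection greater than $(m+1)^2$ to the ambient surface. The link between bidegrees of congruences and stability appears in \cite{DR}.

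Section \ref{statements} constructs the examples and states the theorems. Section \ref{prelim} sets up the passage between $Z$ and its congruence; the main point there is Proposition \ref{lift}. The theorems are proved in Section \ref{proofs}.

\section{Statement of the results}\label{statements}

We work over $\CC$. Let $n\geq2$, let $V$ be a nondegenerate quadratic space of dimension $2n+2$, and let $Q=Q_{2n}\subset\PP V$ be its quadric. Throughout, $Z\subset Q$ is an irreducible $n$-fold of bidegree $(m,p)$ with $m\geq1$, and $d=m+p$ is its degree. The hyperplane class and its pullbacks are denoted by $H$. We write $W^\perp$ both for the annihilator of $W$ and for its projectivization. A subvariety is \emph{isotropic} if its linear span lies in $Q$.

The following facts can be found in \cite[Chapter 6]{GH}. The group $H^{2i}(Q,\ZZ)$ is generated by $H^i$ for $i<n$, and $H^n$ has bidegree $(1,1)$. An isotropic $\PP^{n-1}$ lies in one $n$-plane of each type. Two $n$-planes have the same type exactly when the corresponding vector spaces meet in even codimension.

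In $G(2,4)$ we call a plane horizontal if it consists of the lines through a point, and vertical if it consists of the lines in a plane. If $K\subset V$ is isotropic of dimension $n-2$, then $Q\cap K^\perp$ is a cone over $G(2,4)$ with vertex $\PP K$. We make this identification so that cones over horizontal planes are horizontal. The \emph{cone over a congruence} is then an $n$-fold in $Q$ with the same bidegree; for $n=2$ it is the congruence itself. Any $Z$ which is a cone with an $(n-3)$-dimensional vertex $\PP K$ arises in this way, because $K$ must be isotropic and orthogonal to $Z$.

Our first construction starts from a smooth projective curve $C$ and a nonconstant family $\{\Lambda_t\}_{t\in C}$ of vertical $n$-planes. Let $\cL\subset V\otimes\cO_C$ be the corresponding subbundle, $P=\PP(\cL)\subset C\times Q$ the total space, $F$ the class of a fiber, and $T\subset Q$ the image of $P$. We say that $Z$ is \emph{vertically fibered} if it has a dominant rational map to a curve whose general fiber lies in a vertical $n$-plane. By Stein factorization we always take the general fiber to be irreducible.

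\begin{proposition}\label{scroll}
We have $\deg\cL^*=2e$ for an integer $e\geq1$, and $T$ lies in a linear space of dimension at most $n+2e$. If $e=1$, then $T$ is a quadric of rank four in $\PP^{n+2}$. The vertically fibered $Z$ are exactly the birational images of prime divisors $\cZ\equiv kH+bF$, $k\geq1$, in such scrolls $P$. Their bidegree is
\[
(m,p)=(ke,\,ke+b).
\]
\end{proposition}

\begin{proof}
Since $\dim T=n+1$, the class of $P$ pushes forward to $eH^{n-1}$ with $e\geq1$. Hence $\deg\cL^*=2e$ and $\deg T$ divides $2e$, which bounds the span of $T$. If $e=1$, then $T$, which cannot be linear, equals $Q\cap\PP^{n+2}$. Its rank is at most four because it contains an $n$-plane, and at least four because $Q$ is smooth.

A general fiber of a vertically fibered $Z$ lies in a unique vertical $n$-plane, and this plane moves since $m\geq1$. We take $\cZ$ to be the graph of the fibration. The converse is clear. Finally, $H$ and $F$ push forward to $(e,e)$ and $(0,1)$.
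\end{proof}

For $e=1$ we may write $T=\{x_1x_4=x_2x_3\}$ in coordinates $x_1,\dots,x_4$, $w_1,\dots,w_{n-1}$. Then $C=\PP^1$, and $\Lambda_{(s:t)}$ is given by $(x_1,\dots,x_4)=(su,sv,tu,tv)$. General members of $|mH+(p-m)F|$ realize every bidegree with $p\geq m$. The divisors of bidegree $(1,p)$, $p\geq1$, are given by
\begin{equation}\label{weil}
a_1(s,t)\,u+a_2(s,t)\,v+\sum_{i=1}^{n-1}c_i(s,t)\,w_i=0,
\end{equation}
where the $a_i$ are forms of degree $p$, the $c_i$ are forms of degree $p-1$, and these $n+1$ forms have no common factor.

For the second construction, let $u=(u_0,u_1,u_2)$ be coordinates on $\PP^2$. Take forms $f\neq0$ and $\phi=(\phi_0,\phi_1,\phi_2)$ of degree $m$ such that $f$ and the cross product $u\times\phi$ have no common zero in $\PP^2$. A general choice will do. The matrix
\begin{equation}\label{veronese}
\begin{pmatrix}u_0&u_1&u_2&0\\ \phi_0&\phi_1&\phi_2&f\end{pmatrix}
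\end{equation}
defines a surjection $\cO^4\to\cO(1)\oplus\cO(m)$, and so a morphism $\PP^2\to G(2,4)$ with Pl\"ucker coordinates $(fu:u\times\phi)$. We call its image a \emph{Veronese congruence}.

\begin{proposition}\label{notfibered}
The cone over a Veronese congruence has bidegree $(m,m^2+m+1)$ and is not vertically fibered.
\end{proposition}

\begin{proof}
The morphism is birational onto its image, since $fu$ determines $u$. The image has degree $(m+1)^2$ and order $c_2(\cO(1)\oplus\cO(m))=m$. The normalization of the cone is a cone over the $(m+1)$-th Veronese surface, where the degree of every divisor is a multiple of $m+1$. The fibers in Proposition \ref{scroll} have degree $k\leq m$.
\end{proof}

The main theorem says that nothing else occurs once $p$ is large enough.

\begin{theorem}\label{main}
Let $Z\subset Q_{2n}$ be an irreducible $n$-fold of bidegree $(m,p)$, where $n\geq2$, $m\geq1$ and $p\geq m^2+m+1$. Then exactly one of the following holds.
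\begin{itemize}
\item $Z$ is vertically fibered, and so is given by Proposition \ref{scroll} with $ke=m$.
\item $p=m^2+m+1$ and $Z$ is the cone over a Veronese congruence \eqref{veronese}.
\end{itemize}
In particular, the span of $Z$ has dimension at most $n+\max(2m,3)$.
\end{theorem}

For the two lowest orders we need no assumption on $p$. The case $n=3$ of the next statement is \cite[Theorem 2.7]{BV}.

\begin{theorem}\label{one}
Every irreducible $Z\subset Q_{2n}$ of bidegree $(1,p)$ is in the following list.
\begin{itemize}
\item $p=0$ and $Z$ is a horizontal $n$-plane.
\item $p=1$ and $Z$ is a quadric $Q\cap\PP^{n+1}$ of rank at least five.
\item $p=3$ and $Z$ is the cone over the congruence of chords of a twisted cubic.
\item $p\geq1$ and $Z$ is a divisor \eqref{weil} in a quadric $Q\cap\PP^{n+2}$ of rank four.
\end{itemize}
\end{theorem}

By a \emph{del Pezzo variety} we mean an irreducible $n$-fold of degree $d$ in $\PP^{n+d-2}$ whose general curve section is an elliptic normal curve. These were classified by Fujita \cite{Fujita}; see also \cite{KP}.

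\begin{theorem}\label{two}
Every irreducible $Z\subset Q_{2n}$ of bidegree $(2,p)$ is in the following list.
\begin{itemize}
\item $Z$ is vertically fibered, either in quadrics $(k=2,\ e=1)$ or in linear spaces $(k=1,\ e=2)$.
\item $2\leq p\leq7$ and $Z$ is the birational image of a del Pezzo variety of degree $p+2$ under projection from a (possibly empty) linear space disjoint from it.
\item $p=6$ and $Z$ is the cone over the congruence of chords of a smooth elliptic quartic curve.
\end{itemize}
\end{theorem}

\begin{remark}
In the second case every $p$ from $2$ to $7$ occurs for $n=2$ \cite{Kummer, Dolgachev}, and hence for all $n$ by taking cones. We do not describe the moduli of the projections in this case. Nor do we classify the finitely many bidegrees with $p\leq m^2+m$ which remain for each $m\geq3$.
\end{remark}

We turn to smooth $Z$. If $n$ is odd, then $V=\CC^2\otimes\CC^{n+1}$ with the product of two symplectic forms. So $Q$ contains a Segre variety $\PP^1\times\PP^n$, whose $n$-planes we may take to be vertical. It is a scroll with $e=(n+1)/2$.

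\begin{theorem}\label{smooth}
If $Z$ is smooth and $p\geq m^2+m+1$, then one of the following holds.
\begin{itemize}
\item $n=2$, $(m,p)=(1,3)$ and $Z$ is the Veronese surface.
\item $n$ is odd and $Z$ is a divisor in a Segre variety $\PP^1\times\PP^n\subset Q$ with vertical $n$-planes.
\end{itemize}
Hence smooth $n$-folds of order $m$ in $Q_{2n}$ have unbounded degree if and only if $n$ is odd and $(n+1)/2$ divides $m$.
\end{theorem}

\begin{corollary}\label{smoothlow}
A smooth $Z$ of order one is a linear space, a quadric, a cubic scroll with $n\leq3$, or the Veronese surface. If $Z$ is smooth of bidegree $(2,p)$ with $n\geq3$ and $p\geq4$, then $n=3$, and $Z$ is either a divisor of degree one on the fibers of $\PP^1\times\PP^3\to\PP^1$, or the Segre variety $\PP^1\times\PP^1\times\PP^1$.
\end{corollary}

\section{Preliminary results on the linear sections of $Z$}\label{prelim}

From now on, \emph{general} means generic over a countable algebraically closed field over which all earlier choices are defined. Thus the entries of a general point of an irreducible incidence variety may be chosen in any order. We apply this to the pairs $(z,W)$ where $W$ is isotropic of a fixed dimension $j<n$ and $z\in (Z\cap W^\perp)\setminus\PP W$. By Witt's theorem they form a bundle over $Z$ with irreducible fibers.

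Let $Q_W\subset\PP(W^\perp/W)$ be the induced smooth quadric of dimension $2n-2j$, and let $\pi_W$ be the projection from $\PP W$. If an $n$-plane $\Lambda\subset Q$ misses $\PP W$, then $\pi_W(\Lambda\cap W^\perp)$ is a maximal linear space of $Q_W$. We declare it to have the same type as $\Lambda$. For $Y\subset Q$ we put $Y_W=Y\cap W^\perp$.

\begin{lemma}\label{cut}
Let $Y\subset Q$ be irreducible with $j<\dim Y\leq n$, and let $W$ be general of dimension $j$. Then $Y_W$ misses $\PP W$, and is irreducible and generically reduced of codimension $j$ in $Y$. Its preimage in a resolution (respectively, the normalization) of $Y$ is a resolution (respectively, the normalization) of $Y_W$. If $\dim Y=n$, then $\pi_W$ maps $Y_W$ birationally onto a variety with the same bidegree as $Y$.
\end{lemma}

\begin{proof}
The group $SO(V)$ is transitive on $Q$ and on the subspaces $W$, and $Q\cap W^\perp$ is smooth outside $\PP W$. By Kleiman's transversality theorem \cite{Kleiman}, $\PP W$ misses $Y$, the section meets any given subvariety properly, and the two preimages are smooth and normal, respectively. They are connected, since the preimage of a linear space under a morphism from an irreducible projective variety is connected whenever its codimension is less than the dimension of the image \cite[Theorem 3.3.3]{Laz}. This gives all but the last assertion.

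That assertion is clear if $Y$ is linear. Otherwise let $(y,W)$ be general with $y\in Y_W$. Then $Y\not\subset y^\perp$, and $\overline W=(W+y)/y$ is a general isotropic subspace of $y^\perp/y$. Another point of $Y_W$ with the same image as $y$ would give a point of $\PP\overline W\cap\pi_y(Y\cap y^\perp)$ in $Q_y$. There is none, because $(j-1)+(n-1)<2n-2$. So $\pi_W$ is birational on $Y_W$. For a general $n$-plane $\Lambda\supset\PP W$ of either type, the numbers $Y\cdot\Lambda$ and $\pi_W(Y_W)\cdot\pi_W(\Lambda)$ both count the points of $Y\cap\Lambda$. The same holds with an $n$-plane in place of $Y$, so the bidegrees agree.
\end{proof}

Fix a resolution $X\to Z$. Let $q=h^1(\cO_X)$, and let $g$ be the genus of a smooth intersection of $n-1$ members of $|H|$ on $X$. By Lemma \ref{cut} with $j=n-1$, one such curve is birational to a curve of bidegree $(m,p)$ on $\PP^1\times\PP^1$. Hence $Z$ is linear if $p=0$, and in general
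\begin{equation}\label{genus}
g\leq(m-1)(p-1).
\end{equation}

In what follows $W$ is general of dimension $n-2$. We call
\[
\Sigma=\pi_W(Z_W)\subset Q_W=G(2,4)
\]
the \emph{congruence of $Z$}. If $Z$ is a cone over a congruence, with vertex $\PP K$, then that congruence is $\Sigma$, because $W^\perp\cap K^\perp$ maps isometrically onto both $W^\perp/W$ and $K^\perp/K$.

Let $S\subset X$ be the preimage of $Z_W$, a smooth surface birational to $\Sigma$. The Kawamata--Viehweg vanishing $H^i(X,-tH)=0$ for $i<n$ and $t>0$ gives $h^1(\cO_S)=q\leq g$. The universal quotient bundle of $G(2,4)$ pulls back to a rank two quotient $\cO_S^4\to E$ with
\[
c_1(E)=H,\qquad H^2=d,\qquad c_2(E)=m.
\]
A rank one quotient of $E$ assigns to a general line of $\Sigma$ a plane which contains it. Therefore:
\begin{itemize}
\item[$(*)$] If the four sections of a torsion-free rank one quotient of $E$ map $S$ onto a curve, then $\Sigma$ is vertically fibered.
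\end{itemize}

The bundle $E$ need not extend to $X$. The next proposition shows that a fibration does.

\begin{proposition}\label{lift}
If $d\geq3$ and $\Sigma$ is vertically fibered, then so is $Z$.
\end{proposition}

\begin{proof}
We may assume $n\geq3$. Transfer the fibration to $Z_W$, and let $\Gamma$ be the closure of the fiber through a general point $z\in Z_W$. This curve is isotropic, since it lies in the preimage of a plane of $Q_W$. We may regard $z$ as a general point of $Z$ and $\overline W=(W+z)/z$ as general in $z^\perp/z$.

We first show that $\Gamma$ lies on an isotropic prime divisor $G\subset Z$. Suppose that $\Gamma$ is not a line. Let $G$ be a component of the divisor $Z\cap z^\perp$ containing $\Gamma$, and let $\overline G\subset Q_z$ be the closure of $\pi_z(G)$. The section of $\overline G$ by $\overline W^\perp$ contains the curve $\pi_z(\Gamma)$, so $\dim\overline G=n-1$. By Lemma \ref{cut} for $Q_z$, this section is irreducible and projects onto a curve of degree $\deg\overline G$ in a quadric surface. That curve is isotropic, so it is a line. Thus $\overline G$ is linear and $G$ is isotropic.

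Suppose that $\Gamma$ is a line. The lines of $Z$ through $z$ form a closed subset of $Q_z$, of dimension at most $n-2$ because $Z$ is not linear. A component $\Theta$ containing the point $\pi_z(\Gamma)$ meets $\overline W^\perp$, so it has dimension $n-2$. It then yields $\deg\Theta$ distinct lines on $Z_W$ through $z$. Only planes and quadrics have two lines through a general point, so $\Theta$ is linear. We take $G$ to be the cone over $\Theta$.

Every isotropic prime divisor through $z$ is a component of $Z\cap z^\perp$, so there are finitely many. Hence $G=G_t$ is a general member of an irreducible one-dimensional family $\{G_s\}_{s\in C}$ of distinct isotropic divisors. We claim that $G_t$ is the only member through $z$.

Let $z\in G_s$. The incidence variety of triples $(s,z,W)$ is irreducible, and is generically finite over the variety of pairs $(z,W)$. So our triple is general in it, and $W$ is general with respect to $G_s$. By Lemma \ref{cut}, $(G_s)_W$ is an irreducible curve. In particular $(G_t)_W=\Gamma$. Since $(G_s)_W$ and $(G_t)_W$ pass through the general point $z$ of $Z_W$, both $s$ and $t$ are general with respect to $W$ and the fibration of $Z_W$. As $(G_t)_W$ is a fiber, so is $(G_s)_W$, and therefore $\Gamma\subset G_s\cap G_t$. If $s\neq t$, then $G_s\cap G_t$ is a subset of $z^\perp$ of dimension at most $n-2$, determined by $z$ up to finitely many choices. Its section by $W^\perp$ is then finite, by Kleiman's theorem applied to its projection to $Q_z$. This proves the claim, so the $G_s$ are the fibers of a rational map $Z\dashrightarrow C$.

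If $G$ is linear, it lies in a vertical $n$-plane. Otherwise $G$ spans an $n$-plane $\Lambda\subset Q$, and $\Gamma$ has degree at least two. Then $\pi_W(\Gamma)$ spans the plane $\pi_W(\Lambda\cap W^\perp)$. This plane is vertical by hypothesis, and hence so is $\Lambda$.
\end{proof}

The following lemma plays the same role for Veronese congruences.

\begin{lemma}\label{cone}
If the normalization of $Z_W$, polarized by $H$, is $(\PP^2,\cO(s))$ with $s\geq2$, then $Z$ is the cone over $\Sigma$.
\end{lemma}

\begin{proof}
Let $n\geq3$ and let $Z^\nu$ be the normalization of $Z$. Its section by $W^\perp$ is $\PP^2$, by Lemma \ref{cut}. Hence $Z^\nu$ is smooth along this section, and its singular locus has dimension at most $n-3$. Since $\PP^2$ is rigid, the section of $Z^\nu$ by a general linear space of codimension $n-2$ is also $(\PP^2,\cO(s))$.

We use B\u adescu's theorem \cite[Theorem 1]{Badescu}: a normal complex projective threefold containing $\PP^2$ as an ample Cartier divisor with normal bundle $\cO(s)$ is the cone over the $s$-th Veronese surface, and the divisor is a hyperplane section. It applies to the section of $Z^\nu$ by a general linear space $L$ of codimension $n-3$. So $Z\cap L$ is a cone with some vertex $y$, the image of a singular point of that section. By Bertini's theorem, $y$ lies on an $(n-3)$-dimensional component $D$ of the image of ${\rm Sing}\,Z^\nu$. We may then regard $y$ as general in $D$ and $L$ as general through $y$. It follows that $Z$ is a cone with vertex $y$. The vertices of $Z$ form a linear space, which contains $D$ and so contains a $\PP^{n-3}$.
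\end{proof}

We finish with the varieties of small sectional genus.

\begin{lemma}\label{smallgenus}
If $q=0$ and $g=1$, then $Z$ is a birational projection of a del Pezzo variety from a center disjoint from it. If $g=0$, the same holds with a variety of minimal degree. If $g=0$, $m\leq2$ and $d\geq3$, then either $Z$ is vertically fibered, or $m=1$ and $Z$ is the cone over the congruence of chords of a twisted cubic, which is a Veronese congruence.
\end{lemma}

\begin{proof}
In all cases $q=0$. Cut $X$ successively by general members of $|H|$. Each section of dimension at least two has $h^1(\cO)=0$, so $h^0(H)$ drops by exactly one at each step. Hence $h^0(X,H)=n+d-g$. The image $Y$ of $X$ under $|H|$ has degree $d$, and its general curve section is a rational or elliptic normal curve. The map $X\to Z$ is birational and is given by a base point free subsystem of $|H|$. This proves the first two assertions.

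If $g=0$ and $d\geq3$, then $Y$ is a rational normal scroll or a cone over the Veronese surface \cite{EH}. In the first case $Z$ is fibered in $(n-1)$-planes, so it is vertically fibered. In the second case $Z$ is the cone over $\Sigma$, and we may replace $S$ by $\PP^2$, with $H=\cO(2)$. A general section of $E$ gives
\[
0\to\cO\to E\to I_\eta(2)\to0,
\]
where $\eta$ consists of $m\leq2$ points. Thus $E(-1)$ has a nonzero section and $E(-2)$ has none. We obtain
\[
0\to\cO(1)\to E\to I_\xi(1)\to0,
\]
with $\xi$ of length $m-1$. If $m=2$, then $h^0(I_\xi(1))=2$ and $(*)$ applies.

If $m=1$, then $E=\cO(1)^2$, and after a change of basis the map $\cO^4\to E$ has the form \eqref{veronese}. Its two rows span a pencil of injective maps $\CC^3\to\CC^4$, that is, a subbundle $\cO(-1)^3\subset\cO^4$ on $\PP^1$. The quotient is $\cO(3)$, and $\CC^4=H^0(\cO(3))$. So there is only one such congruence up to a change of coordinates. The chords of a twisted cubic form a Veronese surface of order one \cite[proof of Theorem 4.1]{BV}, so they are this congruence.
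\end{proof}

\section{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{one}]
The case $p=0$ is clear. If $p=1$, then $Z$ has degree two and equals $Q\cap\PP^{n+1}$. If its rank is at most four, then it is fibered in $(n-1)$-planes. If $p\geq2$, then $g=0$ by \eqref{genus}, and Lemma \ref{smallgenus} applies. A vertically fibered $Z$ of order one has $k=e=1$, so it is given by \eqref{weil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two cases exclude each other by Proposition \ref{notfibered}. The span has dimension at most $n+2e\leq n+2m$ in the first, and at most $n+3$ in the second. For $m=1$ the theorem follows from \eqref{genus} and Lemma \ref{smallgenus}. So let $m\geq2$. Then
\[
c_1(E)^2=d\geq(m+1)^2>4m=4c_2(E).
\]
By Bogomolov's theorem \cite{Bogomolov}, this inequality gives an exact sequence
\begin{equation}\label{bog}
0\to\cO(A)\to E\to I_\xi(B)\to0,
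\end{equation}
where $\xi$ is finite and $A-B$ has positive intersection with every ample class. The sheaf $I_\xi(B)$ is globally generated, so $B$ is nef and $(A-B)B\geq0$. Put $\beta=B^2$. From $H=A+B$ and $m=AB+{\rm length}(\xi)$ we get
\[
0\leq\beta\leq m,\qquad 0\leq HB=m+\beta-{\rm length}(\xi).
\]

Suppose that $\beta=0$. Two general sections of $I_\xi(B)$ have no common component, so they have no common zero and $\xi$ is empty. Then $HB=m>0$, and the four sections of $B$ map $S$ onto a curve. By $(*)$ and Proposition \ref{lift}, $Z$ is vertically fibered.

Suppose that $\beta\geq1$. The function $(m+\beta)^2/\beta$ is strictly decreasing for $1\leq\beta\leq m$, so the Hodge index theorem gives
\[
(m+1)^2\leq d\leq\frac{(HB)^2}{\beta}\leq\frac{(m+\beta)^2}{\beta}\leq(m+1)^2.
\]
Equality holds throughout. Hence $p=m^2+m+1$, $\beta=1$, $\xi$ is empty and $H\equiv(m+1)B$. The free system $|B|$ defines a birational morphism $\sigma\colon S\to\PP^2$. As $S$ is rational, $H$ and $A$ are the pullbacks of $\cO(m+1)$ and $\cO(m)$. Since $H^1(\PP^2,\cO(m-1))=0$, the sequence \eqref{bog} splits.

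Thus $\cO^4\to E$ is the pullback of a surjection $\cO^4\to\cO(1)\oplus\cO(m)$. After a change of basis it has the form \eqref{veronese}, and $f\neq0$ because $\Sigma$ is not a plane. The map $S\to Z_W$ factors through a finite birational map $\PP^2\to Z_W$. By Lemma \ref{cone}, $Z$ is the cone over $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Since $Z$ is not linear, $p\geq1$ and $d\geq3$. Assume that $Z$ is not vertically fibered. Then neither is $\Sigma$, by Proposition \ref{lift}. Also $p\leq7$ by Theorem \ref{main}, $g\geq1$ by Lemma \ref{smallgenus}, and $p\geq2$ by \eqref{genus}. If $q=0$ and $g=1$, Lemma \ref{smallgenus} gives the second case. We assume that $q>0$ or $g\geq2$, and show that the third case holds.

A general point $x\in\PP^3$ lies on two lines $z,y$ of $\Sigma$, which we view as points of $S$. Fix $z$ and move $x$ along it. Then $y$ describes a rational curve $R_z\subset S$; it does move, since two lines meet at most once. The roles of $z$ and $y$ are symmetric.

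We claim that the curves $R_z$ are fibers of a map to a curve. If $q>0$, the ruled surface $S$ has its Albanese fibration, which contracts all rational curves. If $q=0$, then $h^0(K_S+H)\geq g\geq2$. The pair $\{z,y\}$ is the reduced zero scheme of a section of $E$. By the Cayley--Bacharach theorem \cite{GHres}, every section of $K_S+\det E$ vanishing at $z$ vanishes at $y$. So the ratio of two independent sections of $K_S+H$ is constant on $R_z$. In this case we blow up $S$ to resolve the ratio and take the Stein factorization. In both cases we obtain $\rho\colon S\to C$ with connected fibers, where $C$ has genus $q$ and $R_z$ is a general fiber.

Let $\Gamma$ and $\Gamma'$ be the fibers through $z$ and $y$, so that $\Gamma'=R_z$ and $\Gamma=R_y$. Moving $y$ in $\Gamma'$, we see that every line of $\Gamma'$ meets every line of $\Gamma$. So the spans $\Pi,\Pi'\subset\PP^5$ of their images are orthogonal. They have equal dimension, and they are not lines because $\Sigma$ is not vertically fibered. Hence they are planes and $\Pi'=\Pi^\perp$. If $\Pi$ were isotropic, then $\Pi=\Pi'$. This plane would not be horizontal, since $y$ meets $z$ at a variable point, and it is not vertical by assumption. So $\Gamma$ and $\Gamma'$ map to distinct smooth conics, the two rulings of a smooth quadric in $\PP^3$.

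In particular $K_S+H$ is trivial on $\Gamma\cong\PP^1$. If $q=0$, then $\rho_*\cO(K_S+H)$ is a line bundle on $\PP^1$ with at least two sections. It separates $\rho(z)$ from $\rho(y)$, contrary to the Cayley--Bacharach property. Thus $q>0$.

As the order is two, exactly one of our quadrics passes through $x$, so they form a pencil. The curve $C$ is the double cover of the pencil which parametrizes rulings. It is branched only over roots of the quartic discriminant, and it has positive genus. So there are four distinct roots, $q=1$, and the base curve of the pencil is a smooth elliptic quartic. The lines on the quadrics of the pencil are its chords, and they form a congruence of bidegree $(2,6)$.

It remains to show that $Z$ is a cone. The Albanese map $X\to C'$ is a fibration over an elliptic curve. Let $G_t\subset Z$ be the image of a general fiber. The curve $(G_t)_W$ is irreducible by Lemma \ref{cut}, and $S\to C'$ factors through $\rho$. So $(G_t)_W$ is a conic which is not isotropic. Hence $G_t$ is the intersection of $Q$ with an $n$-plane, and is a quadric of some rank $r\geq3$.

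These $n$-planes define a subbundle $\cM\subset V\otimes\cO_{C'}$ of rank $n+1$, say of degree $-\delta$. Let $D$ be the divisor of zeros of the quadratic form, viewed as a section of ${\rm Sym}^2\cM^*$. Counted with multiplicity, let $\alpha$ of the $n$-planes over $D$ be horizontal and let $\beta$ be vertical. The pullback of $Q$ to $\PP(\cM)$ is the sum of these planes and the graph of $Z\dashrightarrow C'$. Its image in $Q$ has class $\delta H^n$. Therefore
\[
(2+\alpha,\,6+\beta)=(\delta,\delta),\qquad \deg D=4+2\beta.
\]
Let $\cK\subset\cM$ be the subbundle which is generically the radical of the form. We have $\deg\cK\leq0$, with equality only if $\cK$ is constant. The form induces an injection $\cM/\cK\to(\cM/\cK)^*(-D)$. Comparing degrees, we find
\[
2(6+\beta)+2\deg\cK\geq r(4+2\beta).
\]
This forces $r=3$ and $\deg\cK=0$. So the $G_t$ have a common vertex of dimension $n-3$, and $Z$ is the cone over $\Sigma$.
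\end{proof}

For smooth varieties we need one more lemma. The first step of its proof is taken from \cite[Lemma 3.3]{BV}.

\begin{lemma}\label{span}
If $Z$ is smooth and $|p-m|\geq2$, then $Z$ spans $\PP^{2n+1}$.
\end{lemma}

\begin{proof}
Suppose that $Z\subset w^\perp$. If $w\notin Q$, then $Z$ lies in a smooth $Q_{2n-1}$, where its class is a multiple of $H^{n-1}$. So $m=p$.

If $w\in Q$, blow up the vertex of the cone $Q\cap w^\perp$. We get a $\PP^1$-bundle $\pi$ over $Q_w$ with exceptional section $D$, and $H=D+\pi^*H'$, where $H'$ is the hyperplane class of $Q_w$. For the proper transform $\widetilde Z$ of $Z$,
\[
\pi_*(H\cdot\widetilde Z)=\pi_*(D\cdot\widetilde Z)+H'\cdot\pi_*\widetilde Z.
\]
The left side has bidegree $(m,p)$ up to order, by Lemma \ref{cut} with $j=1$. The last term is a multiple of $(1,1)$. Since $Z$ is smooth, $D\cdot\widetilde Z$ is zero or a linear space. Hence $|p-m|\leq1$.
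\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Let $N$ be the normal bundle of $Z$ in $Q$. Then $c_n(N)=[Z]^2$, which is $m^2+p^2$ for even $n$ and $2mp$ for odd $n$.

In the second case of Theorem \ref{main}, smoothness forces $n=2$ and $Z\cong\PP^2$. Then $c_2(N)=7(m+1)^2-12(m+1)+6$, and
\[
0=m^2+p^2-c_2(N)=m^2(m-1)(m+3).
\]
So $m=1$ and $Z$ is the Veronese surface.

Now let $Z$ be vertically fibered over a curve $C$ of genus $\gamma$, with fibers $G_t$ and with the notation of Proposition \ref{scroll}. The Hodge index theorem gives $G_t^2H^{n-2}\leq k^2/d<1$, so two general fibers are disjoint. A point of indeterminacy would lie on all fibers. Hence $Z\to C$ is a morphism and $Z\cong\cZ$. Two hypersurfaces in an $n$-plane always meet, so the $\Lambda_t$ are pairwise distinct. In the spinor embedding of the variety of vertical $n$-planes, $\cO(2)$ is the Pl\"ucker bundle \cite{Cartan}. So $C$ maps birationally onto a curve of degree $e$. By Lemma \ref{span} and Proposition \ref{scroll},
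\begin{equation}\label{ebound}
n+1\leq2e.
\end{equation}

The Euler sequences of $\PP V$ and $P$, together with $V/\cL\cong\cL^*$, give
\[
c(N)=\frac{(1+H)^n(1+H+2eF)(1+kH+bF)\big(1+(2\gamma-2)F\big)}{1+2H}.
\]
On $Z$ we have $H^n=m+p$, $H^{n-1}F=k$ and $F^2=0$. The coefficients of $H^n,H^{n-1},H^{n-2}$ in $(1+H)^{n+1}/(1+2H)$ are $1,r,r^2$ if $n=2r$, and $0,r,r(r-1)$ if $n=2r-1$. With $m=ke$ and $b=p-m$, the equation $c_n(N)=[Z]^2$ becomes
\begin{align}
m^2+p^2&=(1+2kr)(m+p)+(2\gamma-2)kr(1+kr)&&(n=2r),\label{even}\\
p(e-r)&=\big(1+k(r-1)\big)(e-r+\gamma r)&&(n=2r-1).\label{odd}
\end{align}

Let $n=2r$. By \eqref{ebound} we have $r\leq e-1$, so $kr\leq m-1$. Also $2\gamma-2\leq e(e-3)\leq m^2$. Then \eqref{even} gives
\[
p(p-2m+1)\leq m^2-m+m^3(m-1)\leq m^4.
\]
This is impossible, as the left side is at least $(m^2+m+1)(m^2-m+2)$.

So $n=2r-1$, with $2\leq r\leq e$. Suppose that $\gamma=0$. If $e>r$, then \eqref{odd} gives $p=1+k(r-1)\leq m$, which is false. Thus $e=r$, and $\cL^*$ is a globally generated bundle of rank and degree $n+1$ on $\PP^1$. A trivial summand would give a point $w$ common to all the $\Lambda_t$, and then $Z\subset w^\perp$. Hence $\cL^*=\cO(1)^{n+1}$. As $T$ spans $\PP^{2n+1}$, it is the Segre variety.

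It remains to rule out $\gamma>0$. We first show that two general $\Lambda_s,\Lambda_t$ are then disjoint. If not, any two of them meet, in a space of odd dimension. For $s\neq t$ this space is a line, because $G_s\cap G_t$ is empty. These lines form a rank two bundle $\cJ$ on the complement of the diagonal $\Delta\subset C\times C$. Let $F_1,F_2$ be the two fiber classes on $C\times C$. The bilinear form gives an exact sequence
\[
0\to\cJ\to{\rm pr}_1^*\cL\to{\rm pr}_2^*\cL^*\to\cJ^*\to0,
\]
so $c_1(\cJ^*)\equiv e(F_1+F_2)$ modulo rational multiples of $\Delta$. The resultant of the equations of $G_s$ and $G_t$ on the line is a nowhere vanishing section of a line bundle of class
\[
k^2c_1(\cJ^*)+kb(F_1+F_2)\equiv kp(F_1+F_2).
\]
So $F_1+F_2$ is numerically proportional to $\Delta$. Intersecting with $F_1$ gives $\Delta\equiv F_1+F_2$. Then $2-2\gamma=\Delta^2=2$, a contradiction.

The vertical $n$-planes which meet $\Lambda_s$ form a hyperplane section in the spinor embedding. In the chart of skew $2r\times2r$ matrices centered at $\Lambda_s$, its equation is the Pfaffian. For general $s$, this hyperplane does not contain $C$ and has contact of order at least $r$ with $C$ at $s$. Hence $C$ spans a space of dimension at least $r$. Castelnuovo's bound \cite[Chapter 2]{GH} gives
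\[
\gamma\leq\sum_{i\geq1}\max\big(0,\,e-1-i(r-1)\big).
\]
Let $M\geq1$ be the number of positive terms. Then $\gamma\leq M(e-r)$ and $e\geq M(r-1)+2$. By \eqref{odd},
\[
p\leq kr(1+Mr)\leq k\big(M(r-1)+2\big)^2\leq ke^2\leq m^2,
\]
which is again a contradiction.

For the last assertion, note that a general divisor of class $kH+bF$ on $\PP^1\times\PP^n$, with $k\geq1$ and $b\geq0$, is smooth and irreducible of bidegree $(kr,kr+b)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smoothlow}]
For smooth $Z$ the finite birational projections in Lemma \ref{smallgenus} are isomorphisms. Let $m=1$. Theorem \ref{smooth} covers $p\geq3$, and the cases $p\leq1$ are clear. If $p=2$, then $Z$ is a smooth rational normal scroll of degree three, so $n\leq3$.

Let $m=2$, $n\geq3$ and $p\geq4$. By Lemma \ref{span}, $Z$ spans $\PP^{2n+1}$. If $Z$ is vertically fibered, then $n+1\leq2e\leq4$, so $n=3$, $e=2$ and $k=1$. Since $T$ spans $\PP^7$, it has degree four and is birational to $P$. Being of minimal degree it is rational, so $C=\PP^1$, and $T$ is the Segre variety as above.

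Otherwise Theorem \ref{two} shows that $Z$ is isomorphic to a smooth del Pezzo variety of degree $d\geq6$, with $2n+1\leq n+d-2$. The smooth del Pezzo varieties with $n\geq3$ and $d\geq6$ are $\PP^2\times\PP^2$, its hyperplane section, $(\PP^1)^3$, the blowup of $\PP^3$ at a point, and $\PP^3$ \cite[Theorem 1.2]{KP}. The inequality excludes the first. For the other four, $(d,c_3)$ is $(6,6)$, $(6,8)$, $(7,6)$ and $(8,4)$, while $c_1=2H$ and $c_2H=12$. The self-intersection formula reads
\[
4(d-2)=c_3(N)=8d-24-c_3,
\]
and only $(\PP^1)^3$ satisfies it.
\end{proof}

\end{document}
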